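\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\vol}{vol}

\title{Smoothed Online Metric Problems\\ via a Perturbed Leader}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coester and Umenberger showed that $k$-server, $k$-taxi and chasing size $k$ sets have polylog$(k/\sigma)$-competitive algorithms on $\sigma$-smooth instances in normed spaces. Their proof invokes three separate theorems on finite metrics, each built on tree embeddings together with mirror descent or a primal-dual method. We give a direct proof with one rule for all three problems: add a random Lipschitz function to the offline cost and follow the minimizer. The movement of the minimizer is bounded by an integration by parts in one Gaussian variable. This recovers all three of their upper bounds. It also saves a factor $\log k$ in their $k$-server bound, and improves their $k$-taxi bound from $\cO(\log^5(k/\sigma))$ to $\cO(\log^2(k/\sigma))$.
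\end{abstract}

\section{Introduction}

Competitive analysis judges an online algorithm by its worst input, and for problems in metric spaces such inputs may place requests with arbitrary precision. Smoothed analysis, due to Spielman and Teng~\cite{ST04}, asks how much of a problem's difficulty survives a little noise. Coester and Umenberger~\cite{CU25} posed this question for $k$-server, $k$-taxi and chasing small sets. In their model, requests lie in a ball of a normed space and have density at most $1/\sigma$ times the uniform one. They obtained the respective competitive ratios
\[
\cO(\min\{k,\log(k/\sigma)\log^2k\}),\qquad \cO(\log^5(k/\sigma)),\qquad \cO(\min\{k^2,\log^2(k/\sigma)\}).
\]

Their observation is that noise forces even the offline optimum to move some distance $\delta$ per request, so requests can be rounded to a $\delta$-net. This reduction is short. The difficulty lies in the three algorithms that are then run on the net. For $k$-server, this is mirror descent on a random tree followed by online rounding~\cite{BCLLM18}. For $k$-taxi, it is a primal-dual algorithm for a covering relaxation on a random tree~\cite{GKP24}. For chasing small sets, it is a mirror descent algorithm for metrical task systems, again on a random tree~\cite{BCLL21,CL22}.

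\subparagraph{A Perturbed Leader in Metric Spaces.}
We keep the rounding step, which we prove again, and replace all three algorithms by the following rule. Draw a random $1$-Lipschitz function $\xi$ of mean zero, once. After each request, occupy a configuration $X$ that minimizes
\[
(\text{offline cost of serving the requests so far and ending in }X)+\sum_{x\in X}\xi(x).
\]
Informally, this works for $k$-server for the following reason. A request at $a$ moves one server, say from $s$, and raises the minimum by some $G(\xi)\ge0$. In expectation, these increases add up to at most the optimal cost. The derivative of $G$ in the direction of a function $h$ is $h(a)-h(s)$. If $h$ is shaped like a cone with its peak at $a$, this derivative is the distance moved. Integration by parts then bounds the expected derivative of $G$ in terms of the expectation of $G$.

The proof needs no tree embedding, fractional relaxation or regularizer, and no bound on the size of the net. Besides textbook facts, we quote two worst-case results, with ratios $\cO(k)$ and $\cO(k^2)$. As in~\cite{CU25}, they supply the terms $k$ and $k^2$ in the minima above. We use the first once more, to discard events of probability about $1/k$ in the $k$-server analysis. The bound $\cO(\log^2(k/\sigma))$, which we obtain for all three problems, uses neither.

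\subparagraph{Further Related Work.}
Following a perturbed leader is a classical method in online learning~\cite{Hannan57,KV05}. It has been analyzed there through Gaussian smoothing~\cite{ALST14} and used with Gaussian processes as perturbations~\cite{BDGR22,BS25}. In competitive analysis, the closest ideas we know are Sellke's functional Steiner point~\cite{Sellke20}, which averages the minimizer of the work function over random \emph{linear} perturbations, and paging with random priorities~\cite{BMN15}. Our augmenting path argument for taxis is that of the permutation algorithm for online matching~\cite{KP93,KMV94}, and is closely related to the quasiconvexity of work functions~\cite{KP95}.

The worst-case picture has changed since~\cite{CU25}. Recent preprints prove the deterministic $k$-server conjecture~\cite{CKZ26} and give a $9^{k-1}$-competitive randomized algorithm for $k$-taxi on all metrics~\cite{CHP26}. A preprint of OpenAI~\cite{OAI26} gives an $\cO(\log^2k)$-competitive randomized $k$-server algorithm on all metrics. That result implies our $k$-server bound, but its proof, through tree allocation, changing partitions and rounding, is much longer. Our proofs do not rely on these results. Smoothed online matching is studied in~\cite{LVY25}, and $k$-taxi with uniform requests on the line in~\cite{Kanoria26}.

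\subsection{Preliminaries}

Let $M$ be a subset of $\R^m$ with distances given by a norm $\|\cdot\|$, and let $B_M$ be a smallest ball containing $M$, of radius $R<\infty$. Requests $r_1,\dots,r_T$ arrive online. We assume $k\ge2$, as there is nothing to decide for $k=1$. We write $\log$ for the binary logarithm.

\subparagraph{The Problems.}
In \emph{$k$-taxi} there are $k$ servers. A request $r_t=(a_t,b_t)$ is served by moving one of them to the pick-up $a_t$, from where it is taken to the drop-off $b_t$ for free. The \emph{$k$-server} problem is the case $a_t=b_t$. In \emph{chasing small sets} there is one server, which must move into the requested set $r_t$ of at most $k$ points. The cost is the distance moved, and $\opt$ denotes the optimal offline cost of the realized sequence. By the triangle inequality, any algorithm can be made \emph{lazy} at no extra cost: it moves only the serving server, and moves it directly to the request.

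\subparagraph{Smooth Instances.}
Having seen $r_1,\dots,r_{t-1}$, but not the algorithm's random bits, the adversary either stops or chooses a distribution for $r_t$.

\begin{definition}[\cite{CU25}]
For $\sigma\in(0,1]$, an instance is $\sigma$-smooth if, given the past, each point of each request lies in any measurable set $S$ with probability at most $\vol(S)/(\sigma\vol(B_M))$.
\end{definition}

Points within a request may be dependent. An algorithm $A$ is $c$-competitive on $\sigma$-smooth instances if $\E[\cost(A)]\le c\cdot\E[\opt]+\alpha$ on all of them, for a constant $\alpha$ that does not depend on the instance. We abbreviate $\Lambda=\log(k/\sigma)$.

\subparagraph{Textbook Facts.}
John's theorem~\cite{John48} gives a Euclidean norm on $\R^m$ that lies between $\|\cdot\|$ and $\sqrt m\,\|\cdot\|$. We also use two facts about finite centered Gaussian vectors $U$ and $V$~\cite[Chapter~2]{AT07}.
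\begin{itemize}
\item \emph{Sudakov--Fernique inequality.} If $\E(U_x-U_y)^2\le\E(V_x-V_y)^2$ for all $x,y$, then $\E\max_xU_x\le\E\max_xV_x$.
\item \emph{Concentration.} If all $U_x$ have variance at most $v$, then $\max_xU_x$ exceeds its mean by more than $\sqrt{2v\ell}$ with probability at most $e^{-\ell}$.
\end{itemize}

\subparagraph{Worst-Case Results.}
The $k$-server work function $w_t(X)$ is the least cost of serving $r_1,\dots,r_t$ and ending in configuration $X$.

\begin{theorem}[Koutsoupias and Papadimitriou~\cite{KP95}]\label{thm:KP}
The $k$-server problem has a $(2k-1)$-competitive algorithm on every metric space. On a space of diameter $D$,
\[
\sum_{t=1}^T\max_X\big(w_t(X)-w_{t-1}(X)\big)\le 2k\cdot\opt+\cO(k^2D).
\]
\end{theorem}

The inequality is the bound on the ``extended cost'' from which they derive the ratio.

\begin{theorem}[Bubeck, Coester and Rabani~\cite{BCR22}]\label{thm:BCR}
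Chasing small sets has an $\cO(k^2)$-competitive randomized algorithm on every metric space.
\end{theorem}

\subsection{Our Results}

The following theorems contain Theorems 2--4 of~\cite{CU25}, its three upper bounds. None of the algorithms needs information about $\sigma$, and all constants hidden in $\cO(\cdot)$ are absolute.

\begin{theorem}[$k$-Server]\label{thm:server}
On $\sigma$-smooth instances, $k$-server has a randomized algorithm of competitive ratio $\cO(\min\{k,\log(k/\sigma)\cdot\log k\})$.
\end{theorem}

\begin{theorem}[$k$-Taxi]\label{thm:taxi}
On $\sigma$-smooth instances, $k$-taxi has a randomized algorithm of competitive ratio $\cO(\log^2(k/\sigma))$.
\end{theorem}

\begin{theorem}[Chasing Small Sets]\label{thm:sets}
On $\sigma$-smooth instances, chasing small sets has a randomized algorithm of competitive ratio $\cO(\min\{k^2,\log^2(k/\sigma)\})$.
\end{theorem}

The additive constants in Theorems~\ref{thm:server} and~\ref{thm:sets} are independent of $\sigma$. In Theorem~\ref{thm:taxi} the constant is $\cO(kR\Lambda^2)$, so it is uniform once $\sigma$ is bounded from below, as~\cite{CU25} assumes for this problem. We do not revisit the lower bound of~\cite{CU25}, which is a separate and already elementary result.

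\subsection{Organization}
Section~\ref{sec:basic} derives the three theorems from one proposition about finite Euclidean sets. Section~\ref{sec:perturbation} constructs the perturbation and bounds the cost of a single move. Section~\ref{sec:online} sums this bound for each problem, which proves the proposition.

\section{Basic Construction}\label{sec:basic}

We round the requests to a finite set and follow the perturbed leader there. Its guarantee is as follows.

\begin{proposition}\label{prop:euclid}
Let $L\ge1$ be an integer, and let $N$ be a finite subset of $m$-dimensional Euclidean space whose non-zero distances lie in $[1,2^L]$. Each of the three problems has a randomized online algorithm on $N$ whose expected cost on any fixed sequence of $T$ requests is
\[
\cO(\sqrt m\,L\lambda)\cdot(\opt+T+k2^L).
\]
Here $\lambda=L+\log k$ for $k$-taxi and chasing small sets, and $\lambda=\log(kmL)$ for $k$-server.
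\end{proposition}

The rest of this section follows the outline of~\cite{CU25}, with John's theorem as an additional step. Until Section~\ref{sec:unknown} we assume that $\sigma$ is known, and we set
\[
\Delta=(8k^3/\sigma)^{1/m},\qquad \delta=R/\Delta .
\]
Note that $m\log\Delta\le6\Lambda$.

\subsection{Bounding Offline Cost}

Smoothness is used only in the next lemma, which will pay for the rounding and for the term $T$ above.

\begin{lemma}\label{lem:offline}
On $\sigma$-smooth instances of any of the three problems, $\delta\,\E[T]\le4\E[\opt]+4kR$.
\end{lemma}
\begin{proof}
Call a request \emph{fresh} if its points are at distance more than $\delta$ from all points of the preceding $4k$ requests. There are at most $4k^3$ pairs of points to compare. So, given the past, a request fails to be fresh with probability at most $4k^3(\delta/R)^m/\sigma=1/2$.

A lazy optimal solution pays at least $\delta$ for a fresh request, unless the server it uses served none of the preceding $4k$ requests. Among the first $T_n=\min\{T,n\}$ requests, this exception occurs at most $1+T_n/(4k)$ times per server. The adversary decides whether to stop before the next request is drawn, so the expected number of fresh requests among them is at least $\E[T_n]/2$. Hence $\E[\opt]\ge\delta(\E[T_n]/4-k)$. Let $n\to\infty$ and use $\delta\le R$.
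\end{proof}

\subsection{Reduction to the Euclidean Setting}

\begin{proposition}\label{prop:known}
For known $\sigma$, there is an online algorithm with expected cost $\cO(c)\cdot(\E[\opt]+kR)$ on $\sigma$-smooth instances, where $c=\Lambda^2$ for $k$-taxi and chasing small sets, and $c=\Lambda\log(k\Lambda)$ for $k$-server.
\end{proposition}
\begin{proof}
The requests are independent of the algorithm's random bits. By Lemma~\ref{lem:offline}, it therefore suffices to achieve expected cost $\cO(c)(\opt+\delta T+kR)$ on every fixed sequence.

Suppose $\Delta\le2m$. Then $\Delta=\cO(\Lambda)$, because either $\Delta\le2$ or $m\le m\log\Delta\le6\Lambda$. Any lazy algorithm pays at most $2RT=2\Delta\delta T$, which suffices.

Now suppose $\Delta>2m$. Let $N$ be a maximal subset of $M$ with pairwise distances above $\delta$. It is finite, and we can round each point of $M$ to a point of $N$ within distance $\delta$. By John's theorem there is a Euclidean norm $|\cdot|$ with $\|x\|\le\delta|x|\le\sqrt m\,\|x\|$. Proposition~\ref{prop:euclid} applies to $(N,|\cdot|)$ with
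\[
L=\lceil\log(2\sqrt m\,\Delta)\rceil\le3\log\Delta .
\]
In particular, $mL=\cO(\Lambda)$. Run its algorithm $A_N$ on the rounded instance, whose optimal cost under $|\cdot|$ we call $\opt_N$. Let $A$ make the corresponding choice of server, or of requested point, in $M$. Rounding changes the $\|\cdot\|$-length of each lazy move by at most $2\delta$, so
\[
\cost(A)\le\delta\cost(A_N)+2\delta T,\qquad \delta\opt_N\le\sqrt m\,(\opt+2\delta T).
\]
Since $\delta2^L\le4\sqrt m\,R$, we get $\E[\cost(A)]=\cO(mL\lambda)(\opt+\delta T+kR)$. Finally, $mL\lambda=\cO(c)$.
\end{proof}

\subsection{Unknown $\sigma$ and Robustness}\label{sec:unknown}

We combine algorithms by multiplicative weights, as Blum and Burch~\cite{BB00} do. We include the argument because we need it for taxis and for infinitely many algorithms.

\begin{lemma}\label{lem:combine}
Given lazy online algorithms $A_0,A_1,\dots$ for one of the three problems on $M$, there is an online algorithm with expected cost at most $4\E[\cost(A_i)]+8kR(i+1)$ for every $i$.
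\end{lemma}
\begin{proof}
Fix the requests and the random bits of all $A_i$. Both the cost of a request and the cost of switching between configurations are at most $D=2kR$. Give $A_i$ the weight $2^{-i-1}\exp(-(\text{its cost so far})/D)$, and follow it with probability $p_i$ proportional to this weight.

Suppose the next request costs $c_i$ for $A_i$, and let $\bar c=\sum_ip_ic_i$. After the request, the new probabilities are at least $p_i(1-c_i/D)$. We can thus attain them by switching with probability at most $\bar c/D$, and we pay at most $2\bar c$ in expectation for serving and switching. The total weight is multiplied by at most $1-\bar c/(2D)\le e^{-\bar c/(2D)}$. It starts at $1$ and is never below the weight of $A_i$. So the values $\bar c$ sum to at most $2\cost(A_i)+2D(i+1)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:server}--\ref{thm:sets}]
For $i\ge1$, let $A_i$ be the algorithm of Proposition~\ref{prop:known} for smoothness $2^{-i}$. Let $A_0$ be the algorithm of Theorem~\ref{thm:KP} for $k$-server, that of Theorem~\ref{thm:BCR} for chasing small sets, and any algorithm for $k$-taxi. Combine them by Lemma~\ref{lem:combine}.

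A $\sigma$-smooth instance is $2^{-i}$-smooth for $i=\lceil\log(1/\sigma)\rceil+1=\cO(\Lambda)$. So the combination satisfies the bound of Proposition~\ref{prop:known}, which proves Theorem~\ref{thm:taxi}. For the other two problems, comparison with $A_0$ gives the ratios $\cO(k)$ and $\cO(k^2)$. These are the claimed minima when $\Lambda>k$. When $\Lambda\le k$, comparison with $A_i$ also gives $\cO(\Lambda\log k)$ and $\cO(\Lambda^2)$, with an additive constant $\cO(k^3R)$.
\end{proof}

\section{The Perturbation}\label{sec:perturbation}

From now on, $N$ and $L$ are as in Proposition~\ref{prop:euclid}, and $|\cdot|$ is the Euclidean norm. We regard a function $\xi\colon N\to\R$ as a vector in $\R^N$. The perturbed cost of an offline solution is an affine function of $\xi$, and every move of our algorithms will have the following form.

\begin{definition}\label{def:step}
A \emph{step} consists of a point $a\in N$, a sign $\epsilon\in\{\pm1\}$, two finite non-empty families $\cP,\cP^+$ of affine functions on $\R^N$, and a measurable selection rule. For each $1$-Lipschitz $\xi$, the rule selects a point $s\in N$ and functions $P\in\cP$, $P^+\in\cP^+$ that are smallest in their families at $\xi$, such that $P^+-P$ has linear part
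\[
f\mapsto\epsilon\,(f(a)-f(s)).
\]
The \emph{cost} of the step is $|s-a|$, and its \emph{gain} is $G(\xi)=\min_{Q\in\cP^+}Q(\xi)-\min_{Q\in\cP}Q(\xi)$. The step is \emph{$g$-bounded} if $0\le G(\xi)\le g$ for all $1$-Lipschitz $\xi$.
\end{definition}

Only $s$, $P$ and $P^+$ depend on $\xi$. We want a random $\xi$ under which every step has expected cost not much larger than its expected gain.

\subsection{A Random Lipschitz Function}

For $j=1,\dots,L$, let $Z_j\in\R^N$ be independent centered Gaussian vectors with covariances $\E[Z_j(x)Z_j(y)]=e^{-|x-y|^2/4^j}$. They exist because the Gaussian kernel is positive semidefinite. Their weighted sum $Z=\sum_j2^jZ_j$ satisfies
\begin{equation}\label{eq:increments}
\E(Z(x)-Z(y))^2=\sum_{j=1}^L2\cdot4^j\big(1-e^{-|x-y|^2/4^j}\big)\le2L|x-y|^2 .
\end{equation}
For a parameter $\ell\ge1$, define
\[
K=7\sqrt{mL\ell},\qquad Y(x)=\min_{y\in N}\big(Z(y)+4K|x-y|\big),\qquad \xi_\ell=\frac{Y-\E Y}{16K}.
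\]
Both $Y$ and $\E Y$ are $4K$-Lipschitz. So $\xi_\ell$ is always $\frac12$-Lipschitz, and it has mean zero at every point.

Fix $a\in N$. Let $\rho$ be the least non-negative number such that $|Z(y)-Z(a)|\le\rho|y-a|$ for all $y\in N$. We call $Z$ \emph{flat at $a$} if $\rho\le K$.

\begin{lemma}\label{lem:flat}
The vector $Z$ is flat at $a$ with probability at least $1-2Le^{-\ell}$.
\end{lemma}
\begin{proof}
Fix $j\in\{1,\dots,L\}$ and a sign, and consider the maximum of $\pm(Z(y)-Z(a))$ over all $y\in N$ with $|y-a|\le2^j$. By~\eqref{eq:increments}, we can apply Sudakov--Fernique with $V_y=\sqrt{2L}\,\langle u,y-a\rangle$, where $u$ is standard Gaussian in $\R^m$. So the maximum has mean at most $2^j\sqrt{2Lm}$. By concentration, except with probability $e^{-\ell}$ it is at most
\[
2^j\big(\sqrt{2Lm}+2\sqrt{L\ell}\big)\le2^{j-1}K .
\]
Take a union bound over the $2L$ choices. Every $y\ne a$ has $2^{j-1}\le|y-a|\le2^j$ for some $j$, and the lemma follows.
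\end{proof}

\subsection{The Cost of a Step}

The next lemma is the heart of the proof. Let $C_\ell=4200\sqrt m\,L\ell$.

\begin{lemma}\label{lem:parts}
Let $\xi=\psi+\xi_\ell$, where $\psi$ is a fixed $\frac12$-Lipschitz function. Every $g$-bounded step with point $a$ satisfies
\[
\E\big[|s-a|\cdot\mathbf 1_{\{Z\text{ is flat at }a\}}\big]\le C_\ell\big(\E[G]+e^{-\ell}g\big).
\]
\end{lemma}
\begin{proof}
The variable $\gamma=L^{-1/2}\sum_jZ_j(a)$ is standard Gaussian. Write $Z=Z^\perp+\gamma h$ with $h(x)=\E[\gamma Z(x)]$, so that $Z^\perp$ is independent of $\gamma$. The function $h$ is our cone. Indeed, $h(a)-h(x)=L^{-1/2}\sum_j2^j(1-e^{-|x-a|^2/4^j})$, and therefore
\begin{equation}\label{eq:cone}
\frac{|x-a|}{5\sqrt L}\le h(a)-h(x)\le\sqrt L\,|x-a|\qquad\text{for all }x\in N.
\end{equation}
For the lower bound, keep one term with $2^{j-1}\le|x-a|\le2^j$ and use $1-e^{-1/4}>1/5$. For the upper bound, use $1-e^{-z^2}\le z$ for $z\ge0$.

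Fix $Z^\perp$, and let primes denote derivatives in $\gamma$. The values $Y(x)$ and $\xi(x)$, the two minima defining $G$, and $\rho$ are continuous piecewise linear functions of $\gamma$ with finitely many pieces. Away from their breakpoints, each minimum has the same derivative as any function attaining it. So if $x^*$ denotes a minimizing $y$ in the definition of $Y(x)$, then Definition~\ref{def:step} gives
\[
\epsilon G'=\xi(a)'-\xi(s)'=\frac{h(a^*)-h(s^*)}{16K}.
\]
Suppose $\rho\le2K$. Then $a^*=a$, and comparing $y=s^*$ with $y=s$ in $Y(s)$ gives
\[
4K\big(|s-a|-|s^*-a|\big)\le4K|s-s^*|\le Z(s)-Z(s^*)\le2K\big(|s-a|+|s^*-a|\big).
\]
Thus $|s-a|\le3|s^*-a|$, and by~\eqref{eq:cone},
\begin{equation}\label{eq:derivative}
|s-a|\le240K\sqrt L\cdot\epsilon G'\qquad\text{whenever }\rho\le2K.
\end{equation}

To integrate over this region only, let $\chi=\min\{1,\max\{0,2-\rho/K\}\}$. It equals $1$ when $Z$ is flat at $a$ and vanishes when $\rho\ge2K$. By~\eqref{eq:cone} we have $|\rho'|\le\sqrt L\le K$, so $|\chi'|\le1$. Since $\chi G$ is a bounded Lipschitz function of $\gamma$, integration by parts against the Gaussian density gives $\E[(\chi G)']=\E[\gamma\chi G]$. We average over $Z^\perp$ and use~\eqref{eq:derivative} and $0\le G\le g$:
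\begin{align*}
\frac{\E[\chi\,|s-a|]}{240K\sqrt L}
&\le\epsilon\,\E[\chi G']=\epsilon\,\E[(\gamma\chi-\chi')G]\le\E[(|\gamma|+1)G]\\
&\le(\sqrt{2\ell}+1)\,\E[G]+g\,\E\big[|\gamma|\mathbf 1_{\{|\gamma|>\sqrt{2\ell}\}}\big].
\end{align*}
The last expectation equals $\sqrt{2/\pi}\,e^{-\ell}$, and $240K\sqrt L(\sqrt{2\ell}+1)\le C_\ell$.
\end{proof}

It remains to pay for the case that $Z$ is not flat. With a large $\ell$, this case is negligible, which suffices for $k$-taxi and chasing small sets. For $k$-server we want a smaller parameter, and we let the large one cover its failures. The perturbation used by all our algorithms is therefore
\begin{equation}\label{eq:xi}
\xi=\xi_p+\xi_q,\qquad p=2L+\ln k,\qquad q=\ln(2kLC_p)=\cO(\log(kmL)),
\end{equation}
where $\xi_p$ and $\xi_q$ are built from independent copies $Z^{(p)}$ and $Z^{(q)}$ of $Z$. It is $1$-Lipschitz and has mean zero.

\begin{lemma}\label{lem:step}
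Under~\eqref{eq:xi}, every $g$-bounded step with $g\le2^{L+1}$ satisfies
\begin{align}
\E|s-a|&\le C_p\big(\E[G]+1/k\big),\label{eq:coarse}\\
\E|s-a|&\le C_q\big(\E[G]+2(g+1)/k\big).\label{eq:fine}
\end{align}
\end{lemma}
\begin{proof}
Condition on $Z^{(q)}$ and apply Lemma~\ref{lem:parts} with $\ell=p$ and $\psi=\xi_q$. When $Z^{(p)}$ is not flat at $a$, bound the cost by $2^L$. By Lemma~\ref{lem:flat}, the two error terms add up to at most
\[
(C_p+L)\,2^{L+1}e^{-p}=2(2/e^2)^L(C_p+L)/k\le C_p/k.
\]
This proves~\eqref{eq:coarse}, even conditionally on $Z^{(q)}$.

In particular, the expected cost given $Z^{(q)}$ is always at most $C_p(g+1)$. So the event that $Z^{(q)}$ is not flat at $a$ contributes at most $2Le^{-q}C_p(g+1)=(g+1)/k$ to the expected cost. Its complement contributes at most $C_q(\E[G]+g/k)$, by Lemma~\ref{lem:parts} with $\ell=q$ and $\psi=\xi_p$, conditionally on $Z^{(p)}$. Adding the two gives~\eqref{eq:fine}.
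\end{proof}

\section{Bounding Online Cost}\label{sec:online}

We now prove Proposition~\ref{prop:euclid}. Fix the request sequence. Each algorithm draws $\xi$ from~\eqref{eq:xi} at the start and breaks ties by a fixed order.

\subsection{$k$-Taxi}

Call the $k$ initial positions and the drop-offs \emph{slots}. We treat slots and pick-ups as distinct objects even when their locations coincide. A \emph{$t$-plan} matches each pick-up $a_i$ with $i\le t$ to its own slot, which is an initial position or some $b_j$ with $j<i$. Of the $k+t$ slots present at time $t$, it leaves $k$ \emph{free}. Plans correspond exactly to lazy offline solutions, with the taxis ending on the free slots. The \emph{value} of a plan is the total length of its edges plus the sum of $\xi$ over its free slots. Let $F_t$ be the least value of a $t$-plan, and call a plan \emph{best} if it attains this value.

\begin{lemma}\label{lem:exchange}
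Every best $(t-1)$-plan $P$ has a free slot $s$ such that replacing $s$ by $b_t$ turns the free slots of $P$ into those of a best $t$-plan $P^+$.
\end{lemma}
\begin{proof}
Let $Q$ be a best $t$-plan. In the symmetric difference of $P$ and $Q$, the pick-up $a_t$ has degree one, and all other pick-ups have degree zero or two. So the component of $a_t$ is an alternating path that ends at a slot $s$ free in $P$. Exchanging edges along this path turns $P$ into a $t$-plan $P^+$ with the required free slots, and $Q$ into a $(t-1)$-plan $Q^-$. The sum of the two values is unchanged. Since $Q^-$ is no better than $P$, the plan $P^+$ is no worse than $Q$.
\end{proof}

The algorithm keeps its taxis on the free slots of a best plan. It serves $r_t$ with the taxi at the slot $s$ of Lemma~\ref{lem:exchange}, paying $|s-a_t|$. This is a step with $a=a_t$ and $\epsilon=1$. The family $\cP$ consists of the values of the $(t-1)$-plans, and $\cP^+$ of the values of the $t$-plans, each increased by $\xi(a_t)-\xi(b_t)$. The gain is
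\[
G_t=F_t-F_{t-1}+\xi(a_t)-\xi(b_t).
\]
Deleting the edge $(u,a_t)$ from a best $t$-plan, and adding the edge $(s,a_t)$ to $P$, show respectively that
\[
|u-a_t|+\xi(a_t)-\xi(u)\le G_t\le|s-a_t|+\xi(a_t)-\xi(s).
\]
As $\xi$ is $1$-Lipschitz, the step is $2^{L+1}$-bounded. As $\xi$ has mean zero, $\E[F_0]=0$, and the plan of an optimal offline solution has expected value $\opt$. Therefore
\begin{equation}\label{eq:telescope}
\sum_{t=1}^T\E[G_t]=\E[F_T]-\E[F_0]\le\opt .
\end{equation}
By~\eqref{eq:coarse}, the expected cost is at most $C_p(\opt+T)$, and $C_p=\cO(\sqrt m\,L(L+\log k))$.

\subsection{$k$-Server}

We use the same algorithm. Now $a_t=b_t$, so $G_t=F_t-F_{t-1}$. Let $X$ be the configuration of free slots of a best $(t-1)$-plan, and write $\xi(X)=\sum_{x\in X}\xi(x)$. Then $F_{t-1}\ge w_{t-1}(X)+\xi(X)$. We also have $F_t\le w_t(X)+\xi(X)$. To see this, take a solution attaining $w_t(X)$, and leave each server at the last request it serves, or at its start if there is none. Since $\xi$ is $1$-Lipschitz, this saves at least as much distance as it adds in $\xi$.

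Hence step $t$ is $g_t$-bounded for
\[
g_t=\min\Big\{2^{L+1},\ \max_X\big(w_t(X)-w_{t-1}(X)\big)\Big\},
\]
which does not depend on $\xi$. By~\eqref{eq:fine}, \eqref{eq:telescope} and Theorem~\ref{thm:KP}, the expected cost is at most
\[
C_q\Big(\opt+\frac2k\sum_{t=1}^T(g_t+1)\Big)=\cO(C_q)\cdot(\opt+T+k2^L),
\]
and $C_q=\cO(\sqrt m\,L\log(kmL))$.

\subsection{Chasing Small Sets}

Let $r_0$ consist of the initial position, where we set $w_0=0$. For $y\in r_t$, let
\[
w_t(y)=\min_{x\in r_{t-1}}\big(w_{t-1}(x)+|x-y|\big)
\]
be the least cost of serving $r_1,\dots,r_t$ and ending at $y$. Each $y\in r_t$ gives a \emph{candidate} of time $t$, located at $y$, with value $w_t(y)+\xi(y)$. Let $F_t$ be the least of these values. After request $t$, the server will be on a candidate attaining $F_t$.

When $r_t$ arrives, list the candidates of times $t-1$ and $t$ together. Since $\xi$ is $1$-Lipschitz, the recurrence shows that no new candidate has value below $F_{t-1}$. So the server is on a best candidate of the list. Now delete the old candidates one at a time, in an order that does not depend on $\xi$. Whenever the server's candidate is deleted, move to a best remaining one. At the end, the server is on a best candidate of time $t$ and has served $r_t$.

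Deleting a candidate located at $a$ is a step with $\epsilon=-1$, where $\cP$ and $\cP^+$ are the values in the list before and after the deletion. If the server's candidate is deleted, $s$ is its new location. Otherwise we take $P^+=P$ and $s=a$. The gains at time $t$ are non-negative and add up to $F_t-F_{t-1}\le2^{L+1}$, so each step is $2^{L+1}$-bounded. As in~\eqref{eq:telescope}, the total expected gain is $\E[F_T]-\E[F_0]\le\opt$. There are at most $kT$ steps, so by~\eqref{eq:coarse} the expected cost is at most $C_p(\opt+T)$. This completes the proof of Proposition~\ref{prop:euclid}.

\end{document}
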